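\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Mn}{M$^\natural$}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Dimension-free discrete Poincar\'{e} and log-Sobolev inequalities without positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

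\begin{document}
\maketitle

\begin{abstract} \noindent
We study probability mass functions on $\Z^d$ which satisfy Johnson's matrix form of the Bakry--\'{E}mery condition with zero curvature, for both forward and backward differences. They include $e^{-U}$ for every \Mn-convex $U$, and hence the uniform distribution on the integer points of any integral polymatroid. We prove a Poincar\'{e} inequality with constant $C(1+\sigma^2)^2$, where $\sigma^2$ is the largest variance of a single coordinate and $C$ is universal. This is a lattice result of Kannan--Lov\'{a}sz--Simonovits type, and its exponent is optimal. We also prove dimension-free modified logarithmic Sobolev inequalities, and deduce that an exchange walk on the integer bases of a polymatroid with bounded coordinates mixes in nearly linear time.
\end{abstract}

\section{Introduction and main results}

The criterion of Bakry and \'{E}mery \cite{bakry} turns a positive lower bound on the Hessian of a potential into Poincar\'{e} and log-Sobolev inequalities whose constants do not depend on the dimension. Caputo, Dai Pra and Posta \cite{caputo} and Johnson \cite{johnson} obtained analogues for birth and death chains. Johnson also gave a matrix curvature condition on $\Z_+^d$, and asked which mass functions there satisfy some form of his log-Sobolev inequality \cite[Section 9]{johnson}.

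Positive curvature excludes many basic examples, among them the negative binomial distribution and uniform distributions on convex sets. On $\re^d$, the case of zero curvature is the subject of the Kannan--Lov\'{a}sz--Simonovits (KLS) conjecture \cite{kls}, recently proved \cite{bkl,bk,song}: the Poincar\'{e} constant of a log-concave measure is comparable to the operator norm of its covariance. Here we treat zero curvature on the lattice, and find that the \emph{diagonal} of the covariance already gives dimension-free control.

\begin{definition} For a function $V \geq 0$ on $\Z^d$, define symmetric matrices $E^+(y)$ and $E^-(y)$ by
\begin{equation*}
E^{\pm}_{ij}(y) := V(y \pm e_i) V(y \pm e_j) - V(y) V(y \pm (e_i + e_j)).
\end{equation*}
A \emph{box} is a product of $d$ finite integer intervals, each with at least two points. A probability mass function is \emph{regular} if its support is a box, at every point of which $E^+(y) \succeq 0$ and $E^-(y) \succeq 0$.
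\end{definition}

In this notation Johnson's condition reads $E^-(y) \succeq c\, V(y) \diag(V(y-e_i))$. We put $c=0$, impose the condition on both $V(x)$ and $V(-x)$, and allow limits.

\begin{condition}[Two-sided log-concavity] \label{cond:two}
For every box $\Lambda$ with $V(\Lambda)>0$, the conditional law $V(\,\cdot \mid \Lambda)$ is a limit of regular mass functions with support $\Lambda$.
\end{condition}

For $d=1$ this is ordinary log-concavity. In Proposition \ref{prop:mconvex} we check that it holds whenever $-\log V$ is \Mn-convex, one of the two basic notions of convexity in discrete convex analysis \cite{murota}.

Throughout, $X$ has law $V$, we write $\Delta_i f(x) = f(x+e_i)-f(x)$ and $\Ent_V(f) = \ep f \log f - \ep f \log \ep f$, and $C$ is a universal constant which may change from line to line. The following is our main result.

\begin{theorem}[Poincar\'{e} inequality] \label{thm:poincare}
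Let $V$ satisfy Condition \ref{cond:two}, with $\sigma^2 := \max_i \var(X_i) < \infty$. For every $f:\Z^d \to \re$,
\begin{equation} \label{eq:poincare}
\var_V(f) \leq C (1+\sigma^2)^2 \sum_{i=1}^d \ep\, (\Delta_i f(X))^2 .
\end{equation}
\end{theorem}

We have two results for entropy. The first is of the type proved by Wu \cite{wu} and Johnson, and involves $\Psi(a,b) := a \log(a/b) - a + b$.

\begin{theorem}[Modified log-Sobolev inequality] \label{thm:lsi}
Let $V$ satisfy Condition \ref{cond:two} and be supported in $\{0,\ldots,m\}^d$, where $m \geq 1$. For every positive $f$,
\begin{equation} \label{eq:lsi}
\Ent_V(f) \leq C m^4 \sum_{i=1}^d \ep \left[ X_i \, \Psi\big(f(X), f(X-e_i)\big) \right].
\end{equation}
\end{theorem}

The second allows unbounded support and is a characterization. Let $\varphi(w) = e^w-1-w$ for $w \geq 0$, and $\varphi(w)=w^2/2$ for $w \leq 0$.

\begin{theorem} \label{thm:subg}
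Let $V$ satisfy Condition \ref{cond:two} and have finite variances. Let $a \in [0,\infty]$ be the least constant with $\ep e^{\theta \cdot (X - \ep X)} \leq e^{a^2|\theta|^2/2}$ for all $\theta \in \re^d$. Let $K$ be the least constant such that, for both choices of sign and all positive integrable $f$,
\begin{equation} \label{eq:subg}
\Ent_V(f) \leq K \sum_{i=1}^d \ep \left[ f(X)\, \varphi\left( \log \frac{f(X \pm e_i)}{f(X)} \right) \right].
\end{equation}
Then $a^2/2 \leq K \leq C(1+a^2)^2$.
\end{theorem}

\begin{remark} The following comments place these results in context.
\begin{enumerate}
\item Taking $f(x)=x_i$ shows that the best constant in \eqref{eq:poincare} is at least $\sigma^2$. Hence a family of two-sided log-concave laws, of arbitrary dimensions, satisfies a uniform Poincar\'{e} inequality if and only if its coordinate variances are bounded.
\item The order $\sigma^4$ is optimal under Condition \ref{cond:two} (Example \ref{ex:sharp}). Under $E^- \succeq 0$ alone there is no dimension-free bound in terms of $\sigma$ (Example \ref{ex:onesided}).
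\item No such bound holds for log-concave measures on $\re^d$ either, as the Gaussian with covariance $I + \mathbf{1}\mathbf{1}^T$ shows. Our proof does not use the KLS theorem, and apart from limits it consists of calculations on a finite set and with Gaussian noise.
\item The inequalities hold whatever values $f$ takes off the support of $V$. They therefore have content when $V$ lives on a hyperplane $\sum_i x_i = k$.
\item Anari, Liu, Oveis Gharan and Vinzant \cite{alov}, Cryan, Guo and Mousa \cite{cgm}, and Chen and Wang \cite{chenwang} prove sharp inequalities when the generating function of $V$ is strongly log-concave. For polymatroids this covers the weights $\prod_i 1/x_i!$, whose factorials supply positive curvature, but not the counting measure. Corollary \ref{cor:mix} extends the mixing bound of \cite{cgm} for matroids to uniformly distributed integer bases of polymatroids, at the cost of a factor $Cm^4$.
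\item Theorem \ref{thm:subg} is a lattice counterpart, with a polynomial loss, of the recent theorem that subgaussian log-concave densities satisfy a dimension-free log-Sobolev inequality \cite{openai}. We do not use that theorem.
\end{enumerate}
\end{remark}

There are two new ingredients. In Section \ref{sec:gain} we play the forward and backward Bochner inequalities against each other, and show that the lattice itself creates curvature in each coordinate of moderate variance. This curvature is only present with high probability. In Section \ref{sec:poincare} we therefore construct a nearly extremal vector field whose coordinates are not concentrated on rare events. Section \ref{sec:lsi} treats entropy.

We mention some further related work. Discrete Bochner formulas were developed in \cite{boudou,caputo,johnson}, and Conforti \cite{conforti} gave coupling criteria for entropy decay on $\Z_+^d$. Barthe and Milman \cite{barthe} studied continuous conservative spin systems with convex potentials. Conditioning on a Gaussian observation is a form of Eldan's stochastic localization \cite{eldan,cheneldan}, and Klartag \cite{klartag} combined it with Bochner's formula. The use of extremal functions goes back to Rothaus \cite{rothaus}; see \cite{salez} for a recent discrete application.

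\section{The two-sided log-concavity condition}

Restricting $V$ to a box $\Lambda$ preserves $E^\pm(y) \succeq 0$ for $y \in \Lambda$, since some rows and columns become zero and some diagonal entries increase. Condition \ref{cond:two} is invariant under translations and under $x \mapsto -x$.

A function $U:\Z^d \to \re \cup \{\infty\}$ is \emph{\Mn-convex} if, whenever $U(x),U(y)<\infty$ and $x_i>y_i$,
\begin{equation} \label{eq:exchange}
U(x)+U(y) \geq U(x-e_i+e_j) + U(y+e_i-e_j)
\end{equation}
either for some $j$ with $x_j<y_j$, or for $j=0$, where $e_0=0$. Examples include the function equal to $0$ on the integer points (or integer bases) of an integral polymatroid and $\infty$ elsewhere, and sums $\sum_{B} u_B(\sum_{i \in B} x_i)$ of convex functions over a laminar family of sets $B$. The class is closed under addition of separable convex functions and under infimal convolution \cite[Chapter 6]{murota}. The next argument uses the tree structure found by Hirai and Murota \cite{hirai}, much as in \cite{branden}.

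\begin{proposition} \label{prop:mconvex}
If $U=-\log V$ is \Mn-convex, then $V$ satisfies Condition \ref{cond:two}.
\end{proposition}
\begin{proof}
The functions $\inf_z \{U(z)+n\|x-z\|_1\}$ are finite and \Mn-convex, and increase to $U(x)$ as $n \to \infty$. Also $U(-x)$ is \Mn-convex. So it suffices to prove $E^+(x) \succeq 0$ for finite $U$. Put $U_{ij} = \Delta_i\Delta_j U(x)$. Applying \eqref{eq:exchange} to the pairs $(x+e_i+e_j,x)$ and $(x+e_i+e_j,x+e_k)$, with $k \notin\{i,j\}$, gives $U_{ij} \geq 0$ and $U_{ij} \geq \min(U_{ik},U_{jk})$, including when $i=j$. Thus for each $r \geq 0$ the relation $U_{ij}>r$ is symmetric and transitive, so its indicator matrix is positive semidefinite. Finally,
$$ \frac{E^+_{ij}(x)}{V(x+e_i)V(x+e_j)} = 1-e^{-U_{ij}} = \int_0^\infty e^{-r}\, \mathbb{I}(U_{ij}>r)\, dr . \qedhere $$
\end{proof}

\begin{example} \label{ex:sharp}
Let $V(x) \propto e^{-x^TQx/2}$ on $\Z^d$, with $Q_{ii}=1/d$ and $Q_{ij}=-1/d^2$ for $i \neq j$. The matrix $(1-e^{-Q_{ij}})$ is diagonally dominant, because
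$$1-e^{-1/d} \geq \frac{1}{d+1} \geq (d-1)(e^{1/d^2}-1).$$
So Condition \ref{cond:two} holds. By Poisson summation, $\sum_x e^{-(x-z)^TQ(x-z)/2}$ is largest at $z=0$. Hence $\cov(X) \preceq Q^{-1} = \frac{d^2}{d+1}(I+\mathbf{1}\mathbf{1}^T)$ and $\sigma^2 \leq 2d$. On each line $\{x+k\mathbf{1}: k \in \Z\}$ the weights are proportional to $e^{-(k-k_0)^2/2d}$ for some $k_0$, so $\var(\sum_i X_i) \geq d^3/C$. The Poincar\'{e} constant is therefore at least $d^2/C$.
\end{example}

\begin{example} \label{ex:onesided}
Given a standard exponential variable $R$, let $X_1,\ldots,X_d$ be independent Poisson variables of mean $R$. With $n=\sum_i y_i$ we have $V(y) = n!\,(d+1)^{-n-1}/\prod_i y_i!$, and for $n \geq 2$
$$ E^-(y) = \frac{(d+1)^2V(y)^2}{n(n-1)} \left( \diag(y) - \frac{yy^T}{n} \right) \succeq 0 .$$
Clearly $E^-(y) \succeq 0$ for $n \leq 1$ too. Here $\sigma^2=2$ but $\var(\sum_i X_i) = d^2+d$, so the Poincar\'{e} constant exceeds $d$.
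\end{example}

\section{Birth and death chains on a box}

Let $V$ be regular with support $\Lambda$. For $t \geq 0$ and $y \in \re^d$ define
\begin{equation} \label{eq:posterior}
V_y(x) \propto V(x) e^{-t|x-y|^2/2}, \qquad s := 1-e^{-t}.
\end{equation}
For $t>0$, $V_y$ is the law of $X$ given $Y=y$, where $Y = X+G/\sqrt{t}$ and $G$ is an independent standard Gaussian vector. Write $A_y$ for the covariance matrix of $V_y$ and $\sigma_i^2(y)$ for its diagonal entries. In this section and the next, expectations and norms refer to $\mu=V_y$. The case $t=0$ gives $\mu=V$.

For $f$ on $\Lambda$, let $S_if(x) = f(x+e_i)$ if $x+e_i \in \Lambda$, and $S_if(x)=f(x)$ otherwise. These operators commute. Put
$$\nabla_i f = S_if-f, \qquad \EE(f,g) = \sum_i \ep\, \nabla_i f\, \nabla_i g, \qquad \EE(f)=\EE(f,f).$$
A \emph{field} is a family $\xi=(\xi_1,\ldots,\xi_d)$ of functions with $\xi_i(x)=0$ unless $x$ and $x+e_i$ both lie in $\Lambda$. Define
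$$ P\xi(x) = \sum_i \frac{\mu(x-e_i)}{\mu(x)}\, \xi_i(x-e_i), \qquad \nabla^*\xi = P\xi - \sum_i \xi_i .$$
Then $\ep [g P\xi] = \sum_i \ep [\xi_i S_i g]$ and $\ep [g \nabla^*\xi] = \sum_i \ep [\xi_i \nabla_i g]$. The operator $-\nabla^*\nabla$ generates the chain of \cite[Section 9]{johnson}, with births at rate $1$, confined to $\Lambda$. Unlabelled norms $\|\cdot\|$ are $L^2$ norms.

\begin{lemma} \label{lem:bochner}
For any field $\xi$ and positive function $\omega$,
\begin{equation} \label{eq:weighted}
\ep [\omega (P\xi)^2] \geq \sum_{i,j} e^{t \delta_{ij}}\, \ep \left[ (S_iS_j\omega) (S_j\xi_i)(S_i\xi_j) \right].
\end{equation}
For any function $f$,
\begin{equation} \label{eq:bochner}
\|\nabla^*\nabla f\|^2 \geq \sum_i \EE(\nabla_i f), \qquad \|\nabla^*\nabla f\|^2 \geq s\, \EE(f), \qquad \EE(f) \geq s \var_\mu(f).
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\mu(z-e_i)\mu(z-e_j) - e^{t\delta_{ij}}\mu(z)\mu(z-e_i-e_j)$ is obtained from $E^-(z)$ by multiplying on both sides by the same diagonal matrix, so it is positive semidefinite. Hence
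$$\mu(z) (P\xi(z))^2 \geq \sum_{i,j} e^{t\delta_{ij}} \mu(z-e_i-e_j)\, \xi_i(z-e_i)\, \xi_j(z-e_j).$$
Multiply by $\omega(z)$, sum, and put $x=z-e_i-e_j$. Since $(S_j\xi_i)(S_i\xi_j)$ vanishes at those $x \in \Lambda$ with $x+e_i+e_j \notin \Lambda$, we obtain \eqref{eq:weighted}. Taking $\omega=1$ and expanding the square,
$$ \|\nabla^*\xi\|^2 \geq \sum_{i,j} \ep\, \nabla_j\xi_i \nabla_i\xi_j + (e^t-1)\sum_i \ep (S_i\xi_i)^2 .$$
For $\xi=\nabla f$ we have $\nabla_j\xi_i = \nabla_i\xi_j$, which gives the first part of \eqref{eq:bochner}. The second follows by keeping only the terms $i=j$, since $(b-a)^2+(e^t-1)b^2 \geq sa^2$. Applying the second part to eigenfunctions gives the third.
\end{proof}

\section{Curvature from the lattice} \label{sec:gain}

Lemma \ref{lem:bochner} gives $A_y^{-1} \succeq sI$. Using $E^+$ as well, we gain a diagonal term.

\begin{proposition} \label{prop:gain}
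If $V$ is regular, then for all $t>0$ and $y \in \re^d$,
\begin{equation} \label{eq:gain}
A_y^{-1} \succeq s \diag\left( 1+\frac{1}{4\sigma_i^2(y)} \right).
\end{equation}
\end{proposition}
\begin{proof}
Write $\bar X = X-\ep X$. Fix $v \in \re^d$ and let $g = (A_y^{-1}v)\cdot \bar X$, so that $\ep g^2 = v^TA_y^{-1}v$ and $\ep [g \bar X_i] = v_i$. Put $\tau_i = \ep [g \bar X_i^2]$. As $g$ has mean zero, $g=\nabla^*\xi$ for some gradient field $\xi = \nabla f$. Summation by parts gives
$$ v_i = \ep \xi_i, \qquad \tau_i = \ep [\xi_i(2\bar X_i+1)] = 2\cov(\xi_i,X_i)+v_i .$$
By Cauchy--Schwarz, $\var(\xi_i) \geq (\tau_i-v_i)^2/4\sigma_i^2(y)$. So \eqref{eq:bochner} yields
\begin{equation} \label{eq:forward}
v^TA_y^{-1}v = \|\nabla^*\xi\|^2 \geq s\|\xi\|^2 \geq s\sum_i \left( v_i^2 + \frac{(\tau_i-v_i)^2}{4\sigma_i^2(y)} \right).
\end{equation}
The law of $-X$ also has the form \eqref{eq:posterior}, with the regular mass function $V(-x)$. Apply \eqref{eq:forward} to it with $-v$ in place of $v$. This leaves $g$ and $\tau_i$ unchanged, so \eqref{eq:forward} also holds with $\tau_i+v_i$ in place of $\tau_i-v_i$. Averaging the two inequalities and discarding $\tau_i^2$ proves the result.
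\end{proof}

\section{Proof of the Poincar\'{e} inequality, Theorem \ref{thm:poincare}} \label{sec:poincare}

Let $V$ be regular, take $\mu=V$, and let $\gamma = \min \EE(f)/\var_V(f)$ be the spectral gap. The gradient of a first eigenfunction has small divergence and small energy, but each of its coordinates might be concentrated on a rare event. The next result provides a substitute without this defect.

\begin{proposition} \label{prop:spread}
If $\gamma \leq 1/1000$, there are fields $h$ and $\xi$ such that
\begin{equation} \label{eq:spread}
\|h\|^2 \leq C, \qquad \sum_i \|h_i\|_1^2 \geq \frac1C, \qquad \|\nabla^*\xi\|^2 + \|\xi-h\|^2 + \sum_i \EE(h_i) \leq C\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Fix $\delta=1/1000$, $q=1+\delta$ and $r=1+2\delta$. Let $\lambda$ be the best constant in the Beckner inequality \cite{beckner}
\begin{equation} \label{eq:beckner}
\EE(f) \geq \lambda \left( \|f\|_2^2-\|f\|_q^2 \right).
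\end{equation}
Since $\EE(|f|) \leq \EE(f)$, the constant is the same for nonnegative and for real $f$. As $f$ tends to the constant $1$, the bracket is $(2-q+o(1))\var_V(f)$. Hence $\lambda \leq \gamma/(2-q) \leq 2\gamma$.

Suppose first that $\lambda=\gamma/(2-q)$. Take $h=\xi=\nabla u$, where $\nabla^*\nabla u = \gamma u$ and $\|\nabla u\|=1$. By \eqref{eq:bochner}, $\sum_i \EE(h_i) \leq \|\nabla^*\xi\|^2 = \gamma$. Then \eqref{eq:beckner} gives $\sum_i\|h_i\|_q^2 \geq 1-\gamma/\lambda=\delta$, and interpolation between $L^1$ and $L^2$ gives \eqref{eq:spread}.

Otherwise, a nonnegative minimizing sequence with $\|f\|_q=1$ stays away from $1$. By compactness there is a nonconstant extremal $f \geq 0$ with $\|f\|_q=1$, and $\lambda>0$. Since $f$ is extremal among all real functions,
\begin{equation} \label{eq:EL}
\nabla^*\nabla f = \lambda (f-f^{\delta}).
\end{equation}
Put $M = \EE(f,f^\delta)>0$. By \eqref{eq:EL}, $M \leq \lambda \ep f^q = \lambda$. By \eqref{eq:bochner} and \eqref{eq:EL},
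\begin{equation} \label{eq:derived}
\sum_i \EE(\nabla_i f) \leq \lambda \EE(f) - \lambda M, \qquad \mbox{and so} \qquad \sum_i \|\nabla_i f\|_q^2 \geq M,
\end{equation}
where the second inequality comes from applying \eqref{eq:beckner} to each $\nabla_i f$. Define
$$ F=1+f, \qquad h_i = \frac{\nabla_i F}{F} > -1, \qquad \xi_i = \frac{\nabla_i F}{S_iF} = \frac{h_i}{1+h_i}, \qquad M_p = \ep [F^p|h|^2] .$$
We show that $h/\sqrt M$ and $\xi/\sqrt M$ satisfy \eqref{eq:spread}. We repeatedly use the fact that $\EE(f,\chi(f)) \geq 0$ for nondecreasing $\chi$.

\medskip\noindent\emph{Step 1: large values of $|h|$.}
Let $\DD(\psi) = \sum_j \ep [F\,(S_jF)(\nabla_j\psi)^2]$. The identity
$$(bv-au)^2 = ab(v-u)^2+(b-a)(bv^2-au^2),$$
applied on each edge, together with \eqref{eq:EL} gives
\begin{equation} \label{eq:ground}
\EE(F\psi) - \lambda\|F\psi\|^2 = \DD(\psi) - \lambda \ep [F(1+f^\delta)\psi^2].
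\end{equation}
Take $\psi=h_i$ and sum. By \eqref{eq:derived} and $1+f^\delta \leq 2F^\delta$,
\begin{equation} \label{eq:Dh}
\sum_i \DD(h_i) \leq 2\lambda M_q .
\end{equation}
For $a,b>0$, minimizing over $v$ shows that $(bv-au)^2+ab(v-u)^2 \geq u^2 a(b-a)^2/(a+b)$. So, with $\Gamma = \sum_j h_j^2/(2+h_j)$, we have $\ep [F^2\psi^2\Gamma] \leq \EE(F\psi)+\DD(\psi)$. By \eqref{eq:ground},
$$ \ep [F^2\psi^2(\Gamma-\lambda)] \leq 2\DD(\psi).$$
Choose $\psi=(|h|-3\sqrt\lambda)_+$, for which $\DD(\psi) \leq \sum_i \DD(h_i)$. Where $\psi>0$ we have $\Gamma \geq |h|^2/(2+|h|) \geq 3\lambda$. On $\Omega := \{|h|>6\sqrt\lambda\}$ we have $\psi \geq |h|/2$. Therefore
\begin{equation} \label{eq:cacc}
\ep [F^2|h|^2\Gamma;\Omega] \leq 24\lambda M_q .
\end{equation}
The set $\{|h|>1/2\}$ lies in $\Omega$, and $\Gamma \geq 1/10$ on it. Thus
\begin{equation} \label{eq:large}
\ep [F^2|h|^2;\Omega] \leq 8M_q, \qquad \ep [F^2|h|^2; |h|>1/2] \leq 240\lambda M_q \leq M_q/2 .
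\end{equation}
Since $x^\delta-(1+x)^\delta$ is increasing,
\begin{equation} \label{eq:Mq}
M \geq \EE(F,F^\delta) = \sum_i \ep \left[F^q h_i\big((1+h_i)^\delta-1\big)\right] \geq \frac\delta2\, \ep [F^q|h|^2;|h| \leq 1/2] \geq \frac\delta4 M_q .
\end{equation}

\medskip\noindent\emph{Step 2: higher integrability.}
Let $\chi = (F^{2\delta}-2^{2\delta})_+$. The product $(f-f^\delta)\chi$ is nonnegative, and is at least $F^r/2$ when $F$ exceeds a universal constant $L$. Testing \eqref{eq:EL} against $\chi$,
$$ \frac\lambda2\, \ep [F^r;F>L] \leq \EE(F,\chi) \leq \EE(F,F^{2\delta}) = \sum_i \ep \left[F^r h_i\big((1+h_i)^{2\delta}-1\big)\right].$$
Now $x((1+x)^{2\delta}-1)$ is at most $4\delta x^2$ for $x \geq -1/2$, and at most $x^2$ for all $x>-1$. By \eqref{eq:large},
\begin{equation} \label{eq:tail}
\lambda\, \ep [F^r;F>L] \leq 8\delta M_r + M_q .
\end{equation}
Splitting $M_r$ over $\{F \leq L\}$, $\Omega$ and the remaining set,
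$$ M_r \leq L^\delta M_q + 8M_q + 36\lambda\, \ep [F^r;F>L] \leq CM_q + 288\,\delta M_r .$$
As $288\,\delta<1/2$, this and \eqref{eq:Mq} give $M_r \leq CM$. Then \eqref{eq:tail} and $M \leq \lambda$ give $\ep F^r \leq C$.

Let $\vartheta = 1/q-1/r$ and $\beta=q(1-\vartheta)/2$. The positive numbers $q/r-\beta$, $\beta$ and $q\vartheta$ sum to $1$, and H\"{o}lder's inequality gives
$$ \ep |Fh_i|^q \leq (\ep F^r)^{q/r-\beta}\, (\ep F^rh_i^2)^{\beta}\, \|h_i\|_1^{q\vartheta}.$$
Raise this to the power $2/q$ and sum over $i$, using H\"{o}lder's inequality again. With \eqref{eq:derived} we get $M \leq C M_r^{1-\vartheta} (\sum_i\|h_i\|_1^2)^\vartheta$. Hence $\sum_i\|h_i\|_1^2 \geq M/C$.

\medskip\noindent\emph{Step 3: the upper bounds.}
Since $F \geq 1$, we have $\|h\|^2 \leq M_q \leq CM$, and \eqref{eq:Dh} gives $\sum_i\EE(h_i) \leq C\lambda M$. Since $P\xi = P(\nabla F)/F$,
$$ \nabla^*\xi = \frac{\nabla^*\nabla f}{F} + Z, \qquad \mbox{where } Z := \sum_i (h_i-\xi_i) = \sum_i \frac{h_i^2}{1+h_i} \geq |h-\xi| .$$
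Off $\Omega$ we have $Z \leq 2|h|^2$, so $Z^2 \leq 144\lambda|h|^2$. Everywhere $(2+h_i)/(1+h_i) = 1+F/S_iF \leq 2F$, so $Z^2 \leq 4F^2\Gamma^2 \leq 4F^2|h|^2\Gamma$. By \eqref{eq:cacc}, $\ep Z^2 \leq C\lambda M$. Finally, $\chi_1(x) = (x-x^\delta)/(1+x)^2$ satisfies $\chi_1'(x) \leq 3(1+x)^{-2} \leq 3x^{\delta-1}$. So by \eqref{eq:EL},
$$ \ep \left( \frac{\nabla^*\nabla f}{F} \right)^2 = \lambda\, \EE(f,\chi_1(f)) \leq \frac{3\lambda}{\delta} M .$$
As $\lambda \leq 2\gamma$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Suppose first that $V$ is regular. We prove $\gamma \geq 1/C(1+\sigma^2)^2$, and may assume $\gamma \leq 1/1000$. Take $h$ and $\xi$ from Proposition \ref{prop:spread}. Put $t=\sqrt\gamma$ and $Y=X+G/\sqrt t$, and define
$$ \ell_i(x,y) = e^{t(y_i-x_i)-t/2}, \qquad \zeta_i = \xi_i\ell_i, \qquad \bar\zeta = \ep[\zeta \mid Y], \qquad T = \ep|\zeta-\bar\zeta|^2 .$$
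The variables $\ell_i(X,Y)$ are independent of each other and of $X$, with mean $1$ and second moment $e^t$.

We first bound $T$. For fixed $y$, $\nabla_j(h_i\ell_i) = \ell_i\nabla_jh_i$ if $j \neq i$, and $\nabla_i(h_i\ell_i) = \ell_i(e^{-t}\nabla_ih_i - sh_i)$. The last part of \eqref{eq:bochner}, applied to $h_i\ell_i$ under $V_y$, gives
\begin{equation} \label{eq:T}
T \leq 2e^t\|\xi-h\|^2 + \frac{4e^t}{s}\Big( \sum_i\EE(h_i) + s^2\|h\|^2 \Big) \leq C\sqrt\gamma .
\end{equation}

Write $\nabla_y^*$ for the operator $\nabla^*$ associated with $V_y$. Since $V_y(x)/V_y(x-e_i) = \ell_i(x-e_i,y)V(x)/V(x-e_i)$, we have $\nabla_y^*\zeta = \nabla^*\xi - \sum_i\xi_i(\ell_i-1)$. By independence,
$$ \ep(\nabla_Y^*\zeta)^2 = \|\nabla^*\xi\|^2 + (e^t-1)\|\xi\|^2 = \|\nabla^*\xi\|^2 + s\,\ep|\zeta|^2 .$$
Under $V_y$, the covariance of $\nabla_y^*\zeta$ with $X$ is $\bar\zeta(y)$. By Cauchy--Schwarz, its second moment is at least $\bar\zeta^TA_y^{-1}\bar\zeta$. Insert \eqref{eq:gain} and subtract $s\,\ep|\bar\zeta|^2$ to obtain
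$$ \frac s4 \sum_i \ep \frac{\bar\zeta_i^2}{\sigma_i^2(Y)} \leq \|\nabla^*\xi\|^2 + sT \leq C\gamma .$$
Since $\ep\sigma_i^2(Y) \leq \sigma^2$, Cauchy--Schwarz now gives $\sum_i(\ep|\bar\zeta_i|)^2 \leq C\sigma^2\sqrt\gamma$. Using $\ep|\xi_i| = \ep|\zeta_i|$, \eqref{eq:spread} and \eqref{eq:T},
$$ \frac1C \leq \sum_i\|h_i\|_1^2 \leq 3\Big( \|h-\xi\|^2 + T + \sum_i(\ep|\bar\zeta_i|)^2 \Big) \leq C(1+\sigma^2)\sqrt\gamma .$$
This is the required bound on $\gamma$. As $|\nabla_if| \leq |\Delta_if|$, it implies \eqref{eq:poincare} for regular $V$.

In general, \eqref{eq:poincare} holds for $V(\,\cdot \mid \Lambda)$ by continuity. The coordinate variances of this law are at most $\sigma^2/V(\Lambda)$. Write the variance as $\frac12\sum_{x,z}V(x)V(z)(f(x)-f(z))^2$ and let $\Lambda \uparrow \Z^d$; the result follows by monotone convergence.
\end{proof}

\section{Proof of the log-Sobolev inequalities, Theorems \ref{thm:lsi} and \ref{thm:subg}} \label{sec:lsi}

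We first treat the laws $V_y$, and then reduce both theorems to a log-Sobolev inequality for $Y$. In the two lemmas below, $V$ is regular with support $\Lambda$.

\subsection{The conditional laws}

Part (a) of the next lemma can also be deduced from \cite{chenwang}. We prove both parts by a nonlinear version of the flow argument of \cite{caputo,johnson}.

\begin{lemma} \label{lem:flow}
Let $\mu=V_y$ with $t=5$, and let $R_i = \max_{x \in \Lambda} x_i$. For positive $f$, writing $w_i=\nabla_i\log f$,
$$ \mbox{\rm (a) } \Ent_\mu(f) \leq \sum_i \ep_\mu [(R_i-X_i)\Psi(f,S_if)], \qquad \mbox{\rm (b) } \Ent_\mu(f) \leq 2\sum_i \ep_\mu [f\varphi(w_i)] .$$
\end{lemma}
\begin{proof}
Both sums have the form $\FF(f) = \sum_i\ep [b_ifH(w_i)]$. In case (a), $b_i=R_i-x_i$ and $H(w)=e^w-1-w$. In case (b), $b_i=1$ and $H=\varphi$. Put $\theta=H'$, $\alpha=H'-H$ and $p(w)=e^{-w}\theta(w)$. In both cases $\theta$ and $p$ are increasing and vanish at $0$, and $\alpha'(w)=e^wp'(w)$. Define fields $\xi_i=b_if\theta(w_i)$ and $\eta_i=b_if\alpha(w_i)$, and let $f$ evolve by $\dot f=-\nabla^*\xi$.

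This flow conserves $\ep f$ and does not decrease $\min f$, so it remains in a compact set of positive functions for all time. The entropy decreases at rate $\sum_i\ep\,\xi_iw_i$, which vanishes only for constant $f$, so the entropy tends to zero. It therefore suffices to show that $-\dot\FF$ is at least this rate in case (a), and at least half of it in case (b). Differentiating and applying \eqref{eq:weighted} with $\omega=1/f$,
$$ -\dot\FF = \ep\left[ \frac{(P\xi-\sum_i\xi_i)(P\xi-\sum_j\eta_j)}{f} \right] \geq \sum_{i,j}\ep\, T_{ij},$$
where
$$ T_{ij} = e^{5\delta_{ij}}\frac{(S_j\xi_i)(S_i\xi_j)}{S_iS_jf} - \xi_j\frac{S_j\xi_i}{S_jf} - \xi_i\frac{S_i\eta_j}{S_if} + \frac{\xi_i\eta_j}{f}.$$
For $i \neq j$ we have $T_{ij} = b_ib_jf\,N(w_i,w_j,\nabla_i\nabla_j\log f)$, where
\begin{align*}
N(w,v,l) &:= e^{-l}\theta(w+l)\theta(v+l) - \theta(v)\theta(w+l) - \theta(w)\big(\alpha(v+l)-\alpha(v)\big) \\
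&= \int_0^l e^vp'(v+z)\left[ \theta(w+l)-e^z\theta(w) \right] dz .
\end{align*}
The square bracket is monotone in $z$. It has the sign of $l$ at $z=0$ because $\theta$ increases, and at $z=l$ because $p$ increases. Hence $N \geq 0$.

For $i=j$, write $w=w_i$, $u=S_iw_i$, $b=b_i$ and $b'=S_ib_i$. Then
$$ T_{ii}/f = b'^2e^{5+w-u}\theta(u)^2 - bb'\theta(w)\big(\theta(u)+\alpha(u)\big) + b^2\theta(w)\alpha(w).$$
In case (a), $b'=(b-1)_+$, so $e^5b'^2 \geq bb'$ and $b^2=bb'+b$. Since $\alpha(w)=w$, we get $T_{ii}/f \geq bb'N(w,w,u-w)+bw\theta(w) \geq bw\theta(w)$, as required.

In case (b) we need $T_{ii}/f \geq w\theta(w)/2$. If $uw \leq 0$, the first two terms are nonnegative and the third is at least $w\theta(w)$. If $u,w>0$, then $\alpha(u) \leq \theta(u)$, so
$$T_{ii}/f \geq w\theta(w)+e^w\theta(u)\big(e^5p(u)-2p(w)\big).$$
When the last bracket is negative, $p(u) \leq p(w)/8$. Then $\theta(u)=p(u)/(1-p(u)) \leq w/7$, and the last term is at least $-2w\theta(w)/7$. Finally, if $u=-\bar u<0$ and $w=-\bar w<0$, then
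$$ T_{ii}/f = \bar w^2 + e^{5+\bar u-\bar w}\bar u^2 - \Xi, \qquad \Xi := \bar w\big(2\bar u+(\bar u^2-\bar w^2)/2\big).$$
If $\bar u \leq \bar w/4$ then $\Xi \leq \bar w^2/2$, and if $\bar u \leq \bar w-2$ then $\Xi \leq 0$. In the remaining case $\Xi \leq (8+(\bar u-\bar w)_+)\bar u^2 \leq e^{5+\bar u-\bar w}\bar u^2$.
\end{proof}

\subsection{Gaussian smoothing and the proof of Theorem \ref{thm:lsi}}

Let $\pi_t=e^{-W}dy$ be the law of $Y=X+G/\sqrt t$. Differentiation gives $\nabla^2W(y)=tI-t^2A_y$, where $\nabla$ is the ordinary gradient for functions of $y$. Since $1 \leq t/s \leq 1+t$, Proposition \ref{prop:gain} implies
\begin{equation} \label{eq:hess}
\nabla^2W(y) \succeq \diag\big(\kappa_i(y)-t^2\big), \qquad \kappa_i(y) := \frac{t}{1+4\sigma_i^2(y)} .
\end{equation}
For a law $\pi$ on $\re^d$, let $\rho(\pi)$ be the largest $\rho$ such that $\rho\Ent_\pi(u^2) \leq 2\int|\nabla u|^2d\pi$ for all smooth $u$. The next lemma is an entropy conservation argument in the manner of \cite{cheneldan}.

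\begin{lemma} \label{lem:transfer}
For positive $f$, let $\Phi(t)=\ep\Ent_{V_Y}(f)$. If $\rho(\pi_t) \geq t^2$ for some $t \leq 1$, then $\Ent_V(f) \leq Ct^{-2}\Phi(5)$.
\end{lemma}
\begin{proof}
For any $t>0$ let $f_t(y)=\ep_{V_y}f$ and $J(t)=\int|\nabla f_t|^2/f_t\,d\pi_t$. Then $\Ent_V(f)=\Phi(t)+\Ent_{\pi_t}(f_t)$, and de Bruijn's identity gives $\Phi'(t)=-J(t)/2t^2$.

Every exponential tilt of $V_y$ is some $V_{y'}$, and so has covariance at most $I/s$. The centred log-Laplace transform of $V_y$ at $z$ is therefore at most $|z|^2/2s$. By the variational formula for entropy, $|\cov_{V_y}(f,X)|^2 \leq (2/s)f_t(y)\Ent_{V_y}(f)$. Since $\nabla f_t=t\cov_{V_y}(f,X)$, we obtain $J(t) \leq 2t^2\Phi(t)/s$.

It follows that $\Phi' \geq -\Phi/s$, so $(e^t-1)\Phi(t)$ is nondecreasing. At the given $t$ we also have $\Ent_{\pi_t}(f_t) \leq J(t)/2t^2 \leq \Phi(t)/s$. Hence $\Ent_V(f) \leq (1+1/s)\frac{e^5-1}{e^t-1}\Phi(5)$.
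\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
By continuity we may assume that $V$ is regular with support $\{0,\ldots,m\}^d$. Then $4\sigma_i^2(y) \leq m^2$. For $t=1/(2+2m^2)$, \eqref{eq:hess} gives $\nabla^2W \succeq t^2I$, so $\rho(\pi_t) \geq t^2$ by the Bakry--\'{E}mery criterion. Lemma \ref{lem:transfer} and Lemma \ref{lem:flow}(a), averaged over $Y$, give
$$ \Ent_V(f) \leq Cm^4\sum_i\ep\left[ (m-X_i)\Psi\big(f(X),f(X+e_i)\big) \right].$$
Applying this to the law of $m\mathbf{1}-X$ proves \eqref{eq:lsi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subg}}

We use three standard facts about a law $\pi \propto e^{-W}$ on a closed Euclidean ball, where $W$ is smooth and $\nabla^2W \succeq -\epsilon I$. Write $\mathcal{L}=\sum_i \partial_i^2-\nabla W\cdot\nabla$.
\begin{enumerate}
\item[(F1)] For $\rho>0$, the functional $\int|\nabla u|^2d\pi-\rho\Ent_\pi(u^2)$ attains its minimum $-b$ on $\{\int u^2d\pi=1\}$ at a smooth positive $u$. This function has zero normal derivative and satisfies $-\mathcal{L}u=\rho u\log u^2-bu$. This follows from the compact Sobolev embedding, elliptic regularity and the strong maximum principle, as in \cite{rothaus}.
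\item[(F2)] If $u$ has zero normal derivative, then $\int(\mathcal{L}u)^2d\pi \geq \int (\sum_i|\nabla\partial_iu|^2+\nabla u^T\nabla^2W\nabla u)\,d\pi$. This is Reilly's formula \cite{reilly}, in its weighted form, on a convex domain.
\item[(F3)] Let $\nu=e^\psi\pi$ be a probability measure with $\psi$ smooth, let $D=D(\nu\|\pi)$, and let $(Y,Y')$ be an optimal quadratic coupling of $\nu$ and $\pi$. Then $\ep|Y-Y'|^2 \leq 2D/\rho(\pi)$ \cite{otto,bgl}, and $D \leq \ep[\nabla\psi(Y)\cdot(Y-Y')]+\frac\epsilon2\ep|Y-Y'|^2$ (see \cite{cordero} and \cite[Chapter 10]{ags}).
\end{enumerate}

\begin{proposition} \label{prop:smooth}
Let $V$ be regular, $a \geq 1$ and $x_0 \in \re^d$. If $\ep e^{\theta\cdot(X-x_0)} \leq 2e^{a^2|\theta|^2/2}$ for all $\theta$, then $\rho(\pi_{t_1}) \geq t_1^2$ for $t_1=c_0/8a^2$, where $c_0=e^{-96}/49$.
\end{proposition}
\begin{proof}
As $\Lambda$ is bounded, we can fix $t_0 \in (0,t_1)$ so small that $\nabla^2W=t_0I-t_0^2A_y \succeq 8t_0^2I$ at $t=t_0$. Fix a ball of $\pi_t$-measure at least $1/2$ for all $t \in [t_0,t_1]$. Let $\pi$ be $\pi_t$ conditioned on this ball, and let $\rho=\rho(\pi)$. We claim that
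\begin{equation} \label{eq:claim}
\rho \geq 4t^2 \quad \Longrightarrow \quad \rho \geq c_0t/a^2 \geq 8t^2 .
\end{equation}
The ratio $\rho/t^2$ is continuous in $t$ by the bounded perturbation principle, and is at least $8$ at $t_0$ by the Bakry--\'{E}mery criterion. So \eqref{eq:claim} shows that it is at least $8$ at $t_1$, and the proposition follows as the ball grows.

To prove \eqref{eq:claim} we may assume $4t^2 \leq \rho \leq t/5120$. Take $u$ and $b$ from (F1). By the optimality of $\rho$ we have $b>0$, so $u$ is not constant. Put
$$\nu=u^2\pi, \qquad g=\nabla\log u^2, \qquad D=D(\nu\|\pi), \qquad I=\ep_\nu|g|^2 .$$
Then $0<I<4\rho D$. The equation for $u$ gives $\int(\mathcal{L}u)^2d\pi=\int(\rho\log u^2+2\rho-b)|\nabla u|^2d\pi$. By minimality, $\int|\nabla\partial_iu|^2d\pi \geq \rho\Ent_\pi((\partial_iu)^2)-b\int(\partial_iu)^2d\pi$. Insert both into (F2), and use \eqref{eq:hess} and $\partial_iu=ug_i/2$. The terms involving $b$ cancel, and we are left with
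\begin{equation} \label{eq:entgrad}
\sum_i\left( \Ent_\nu(g_i^2)+\ep_\nu\frac{\kappa_ig_i^2}{\rho} \right) \leq \left(2+\frac{t^2}{\rho}\right)I \leq 3I .
\end{equation}

Extend $\nu$ to a law of $(X,Y)$ by giving $X$ the conditional law $V_Y$. Its relative entropy with respect to the original joint law is at most $D+\log2$. For a set $B$ of coordinates, integrating the hypothesis against a Gaussian $\theta$ gives $\ep\exp(|(X-x_0)_B|^2/4a^2) \leq 2^{1+|B|/2}$. The same holds for $Y$ with $a^2$ replaced by $2/t \geq a^2+1/t$. The variational formula for entropy yields
\begin{equation} \label{eq:far}
\ep_\nu|(X-x_0)_B|^2 \leq 4a^2(D+2|B|), \qquad \ep_\nu|(Y-x_0)_B|^2 \leq \frac8t(D+2|B|),
\end{equation}
and these bounds hold for $\pi$ with $D$ replaced by $0$. Choose $B=\{i:\ep_\nu(X-x_0)_i^2>12a^2\}$. The first bound gives $|B| \leq D$, and then the second gives $\ep|(Y-Y')_B|^2 \leq 80D/t$ for the coupling in (F3). With $I'=\sum_{i \notin B}\ep_\nu g_i^2$, (F3) and Cauchy--Schwarz give
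$$ D \leq \sqrt{\frac{2DI'}{\rho}} + \sqrt{\frac{80DI}{t}} + \frac{t^2D}{\rho} \leq \sqrt{\frac{2DI'}{\rho}} + \frac D4+\frac D4 .$$
Hence $I' \geq \rho D/8 \geq I/32$.

For $i \notin B$ we have $\ep_\nu\sigma_i^2(Y) \leq 12a^2$, so $\ep_\nu e^{-\kappa_i/\rho} \leq \ep_\nu(\rho/\kappa_i) \leq 49a^2\rho/t$. By the variational formula once more, the $i$th term in \eqref{eq:entgrad} is at least $\ep_\nu g_i^2\cdot\log(t/49a^2\rho)$. The terms with $i \in B$ are nonnegative. Therefore $\log(t/49a^2\rho) \leq 96$, which is \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subg}]
Suppose $a<\infty$. If $V(\Lambda)>1/2$, every regular mass function on $\Lambda$ close enough to $V(\,\cdot \mid \Lambda)$ satisfies the hypothesis of Proposition \ref{prop:smooth}, with $\max(a,1)$ in place of $a$ and $x_0=\ep_VX$. Lemmas \ref{lem:transfer} and \ref{lem:flow}(b) give \eqref{eq:subg} for it, with the plus sign and constant $C(1+a^2)^2$. Pass to the limit, and then let $\Lambda \uparrow \Z^d$. Reflection gives the minus sign.

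Conversely, let all $\theta_i \leq 0$, and let $g$ be $\theta\cdot x$ truncated to $[-n,n]$. Then $\theta_i \leq \Delta_ig \leq 0$, so \eqref{eq:subg} gives $\Ent_V(e^{\tau g}) \leq \frac12K\tau^2|\theta|^2\,\ep e^{\tau g}$ for $\tau>0$. Herbst's argument (see \cite[Section 8.1]{johnson}) and $n \to \infty$ give $\ep e^{\theta\cdot(X-\ep X)} \leq e^{K|\theta|^2/2}$. The minus sign gives the same bound when all $\theta_i \geq 0$. Splitting a general $\theta$ into its positive and negative parts and using Cauchy--Schwarz, we obtain $a^2 \leq 2K$.
\end{proof}

\section{Consequences for exchange walks}

Suppose that $V$ satisfies Condition \ref{cond:two} and is supported on $\{x \in \Z_+^d:\sum_ix_i=k\}$, where $k \geq 1$. Think of $x_i$ as the number of particles at site $i$. The \emph{up-down walk} adds a particle at a uniformly chosen site, reaching $z$, and then moves to $z-e_j$ with probability proportional to $V(z-e_j)$. The \emph{down-up walk} removes a uniformly chosen particle, reaching $z$, and then moves to $z+e_j$ with probability proportional to $(z_j+1)V(z+e_j)$. In each case the second move resamples $X$ given the intermediate state $Z$, so the walk is reversible for $V$.

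\begin{corollary} \label{cor:mix}
The up-down walk has spectral gap at least $1/(Cd(1+\sigma^2)^2)$. If $V$ is supported in $\{0,\ldots,m\}^d$, each step of the down-up walk contracts relative entropy with respect to $V$ by a factor $1-1/(Cm^4k)$. In particular, let $V$ be uniform on the integer bases of an integral polymatroid of rank $k$ whose singletons have rank at most $m$. From any starting point, the down-up walk is within $\epsilon \leq 1/2$ of $V$ in total variation after
$$ Cm^4k\,\big(\log k+\log\log(d+2)+\log(1/\epsilon)\big) \mbox{ steps.}$$
\end{corollary}
\begin{proof}
Extend $f$ to the intermediate states by $f(z)=\ep[f(X) \mid Z=z]$. For the up-down walk, the sum in \eqref{eq:poincare} becomes $d\,\ep\var(f(X) \mid Z)$, which is $d$ times the Dirichlet form of the walk. For the down-up walk, the sum in \eqref{eq:lsi} becomes
$$k\,\ep\Psi(f(X),f(Z))=k\big(\Ent f(X)-\Ent f(Z)\big).$$
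So the first move contracts entropy by the stated factor, and the second does not increase it. The last claim follows from Proposition \ref{prop:mconvex} and Pinsker's inequality, since there are at most $d^k$ bases.
\end{proof}

\section{Possible extensions}

Theorem \ref{thm:poincare} bounds the Poincar\'{e} constant by $C(1+\|\cov(X)\|_{\rm op})^2$. We do not know whether the square can be removed in this form, or whether such a bound holds under $E^- \succeq 0$ alone. We also do not know the best exponent of $\sigma$ within the \Mn-convex class, to which Example \ref{ex:sharp} does not belong. Finally, Theorem \ref{thm:subg} does not cover laws with Poisson tails. A characterization of the modified log-Sobolev inequality for such laws at zero curvature remains open.

\end{document}
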